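\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
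\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{Gaussian fluctuations for the total number of births\\ in the boundary case, and for critical multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_x$ be the number of particles, of all generations, born below level $x$ in a branching random walk in the boundary case, and let $D_\infty$ be the limit of the derivative martingale. We prove that $e^{-x}N_x\to 2D_\infty/\sigma^2$ almost surely, under exactly the conditions that make $D_\infty$ non-trivial. Under a second moment assumption and a smoothness assumption, we then expand $N_x$ down to a mixed Gaussian term of square-root size. For binary branching Brownian motion the expansion reads $N_x\approx e^xD_\infty+3\sqrt{e^xD_\infty}\,\G$, with $\G$ a standard normal variable. This is in contrast with the usual approximations of $D_\infty$, which converge polynomially slowly and have Cauchy fluctuations. The same phenomenon holds for $\star$-scale invariant Gaussian fields. It gives a construction of critical Gaussian multiplicative chaos with no logarithmic correction, whose fluctuations form a white noise.
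\end{abstract}

\section{Introduction}

A \emph{branching random walk} is a population on the real line that evolves in discrete time from one particle $\emptyset$ at the origin. Each particle has children, whose displacements from their parent form an independent copy of a fixed, possibly infinite, point process. We label particles by the Ulam--Harris tree $\mathcal U=\cup_{n\ge0}\N^n$. We write $\T\subset\mathcal U$ for the set of particles that are born, $|u|$ for the generation of $u\in\T$ and $V(u)$ for its position. Let $\mu$ be the intensity measure of the first generation, and set
\[
 W_n(z)=\sum_{|u|=n}e^{-zV(u)},\qquad m(z)=\E W_1(z)=\int e^{-zy}\mu(\dd y).
\]
We always work in the \emph{boundary case}:
\begin{equation}\label{eq:bc}
 \mu(\R)\in(1,\infty],\quad m(1)=1,\quad \int ye^{-y}\mu(\dd y)=0,\quad \sigma^2:=\int y^2e^{-y}\mu(\dd y)<\infty.
\end{equation}
The additive martingale $W_n=W_n(1)$ then tends to $0$ a.s.\ \cite{Lyo97}, and the derivative martingale $D_n=\sum_{|u|=n}V(u)e^{-V(u)}$ has an a.s.\ limit $D_\infty\in[0,\infty)$ \cite{BK04}. Put $\widetilde W_1=\sum_{|u|=1}V(u)_+e^{-V(u)}$. By theorems of A\"id\'ekon \cite{Aid13} and Chen \cite{Che15}, $D_\infty$ is a.s.\ positive on survival if
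\begin{equation}\label{eq:AC}
 \E\big(W_1(\log_+W_1)^2+\widetilde W_1\log_+\widetilde W_1\big)<\infty,
\end{equation}
and it vanishes a.s.\ otherwise.

This article is about the total number of births below level $x$,
\[
 N_x=\sum_{u\in\T}\ind{V(u)\le x}.
\]
When $\int ye^{-y}\mu(\dd y)$ is positive instead of zero, this is a classical quantity. For nonnegative displacements it counts the births up to time $x$ in a Crump--Mode--Jagers process. The strong law for $e^{-x}N_x$ is due to Nerman \cite{Ner81}, and to Meiners \cite{Mei10} for displacements of both signs. Central limit theorems were obtained by Janson \cite{Jan18} in the lattice case and by Iksanov, Kolesko and Meiners \cite{IKM24} in general; see \cite{KKM26} for several types. These works rest on renewal theory for $\E N_x$ and on the limit of $W_n$. In the boundary case $\E N_x$ is infinite for $x\geq0$, and $W_n\to0$. Chen and Mallein \cite{CM22} studied this case for binary branching Brownian motion. Using estimates of Chen \cite{Che20}, they proved that $e^{-x}N_x$ converges in probability to a multiple of $D_\infty$, and they used this to study the tail of $N_0$. To our knowledge, neither a strong law nor a fluctuation result for $N_x$ is available in the boundary case.

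Chen and Mallein compare their convergence with the Seneta--Heyde norming $\sqrt nW_n\to(2/\pi\sigma^2)^{1/2}D_\infty$ of A\"id\'ekon and Shi \cite{AS14}, which holds in probability but not almost surely. The fluctuations in the usual approximations of $D_\infty$ are $1$-stable. This is known for the derivative martingale \cite{MP19,BIM21,HRS23}. For branching Brownian motion it is also known for the Seneta--Heyde norming and more general functionals \cite{MP21}, and for the limits of the subcritical martingales \cite{CP26}. The error at time $n$ has order $n^{-1/2}\log n$. Since $N_x$ is carried by generations of order $x^2$, one would guess that $e^{-x}N_x$ has an error of order $x^{-1}\log x$ and Cauchy fluctuations. We show that the error is in fact exponentially small, and that the remainder is Gaussian. We begin with the strong law.

\begin{theorem}\label{thm:slln}
Assume \eqref{eq:bc}, and that $\mu$ is not carried by $h\Z$ for any $h>0$. If \eqref{eq:AC} holds, then
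\[
 \lim_{x\to\infty}e^{-x}N_x=\frac{2}{\sigma^2}D_\infty\quad\text{a.s.}
\]
If \eqref{eq:AC} fails, then $e^{-x}N_x\to0$ in probability.
\end{theorem}

For the fluctuations, let $\mu_s$ be the singular part of $\mu$. We assume that
\begin{gather}
 \E\big(W_1(\theta)^2\big)<\infty\quad\text{for all real $\theta$ in a neighbourhood of $1/2$},\label{eq:L2}\\
 \int e^{-y/2}\mu_s(\dd y)<1.\label{eq:smooth}
\end{gather}
The second condition holds whenever $\mu$ has a density. We shall see that the equation $m(z)=1$ then has finitely many roots in the strip $1/2\le\re z\le1$. Let $\Lambda$ be the set of roots with $1/2<\re\lambda<1$. Let $r$ be the largest multiplicity of a root on the line $\re z=1/2$, with $r=0$ if there is none. For any root $\lambda$, set
\[
 P_\lambda(t)=\Res_{z=\lambda}\frac{e^{zt}}{z(1-m(z))}.
\]
Recall that $U_x\to U$ \emph{stably} if $\E(Z\Phi(U_x))\to\E(Z\Phi(U))$ for all bounded continuous $\Phi$ and all bounded variables $Z$ that are measurable with respect to the underlying process. Below, the letter $\G$ always denotes a centred Gaussian object independent of that process. Our main result is the following.

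\begin{theorem}\label{thm:clt}
Assume \eqref{eq:bc}, \eqref{eq:L2} and \eqref{eq:smooth}. For $\lambda\in\Lambda$ and $x\in\R$, the limit
\[
 H_\lambda(x)=\lim_{n\to\infty}\sum_{|u|=n}P_\lambda(x-V(u))
\]
exists a.s.\ and in $L^1$. It is $e^{\lambda x}$ times a random polynomial in $x$, and has mean $P_\lambda(x)$. Set
\[
 Y_x=N_x-\frac2{\sigma^2}e^xD_\infty-\sum_{\lambda\in\Lambda}H_\lambda(x).
\]
\begin{enumerate}
\item[(i)] If $r=0$, then as $x\to\infty$, stably and in the sense of finite-dimensional distributions,
\[
 \big(e^{-(x+s)/2}Y_{x+s}\big)_{s\in\R}\longrightarrow\Big(\frac{2D_\infty}{\sigma^2}\Big)^{1/2}(\G_s)_{s\in\R}.
\]
Here $\G$ is stationary with covariance
\[
 \Gamma(s)=\frac1{2\pi}\int_\R\frac{\E|W_1(z)-m(z)|^2}{|z|^2\,|1-m(z)|^2}\cos(s\xi)\,\dd\xi,\qquad z=\tfrac12+\ii\xi,
\]
and $\Gamma(0)>0$. Moreover $\P(|Y_x|>te^{x/2})\le Ct^{-2}\log t$ for all $x\in\R$ and $t\ge2$.
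\item[(ii)] If $r\ge1$, let $\Lambda_0$ be the set of roots of multiplicity $r$ on the line $\re z=1/2$. Then $x^{1/2-r}e^{-x/2}Y_x\to(2D_\infty/\sigma^2)^{1/2}\G$ stably, where
\[
 \E\G^2=\frac{r^2}{2r-1}\sum_{\lambda\in\Lambda_0}\frac{\E|W_1(\lambda)-1|^2}{|\lambda\,m^{(r)}(\lambda)|^2}.
\]
\end{enumerate}
\end{theorem}

In the model of \cite{CM22}, the set $\Lambda$ is empty and all the constants are explicit.

\begin{corollary}\label{cor:bbm}
Consider the binary branching Brownian motion with branching rate $1$, drift $2$ and diffusion coefficient $2$. Let $N^*_x$ be the number of branching events in $(-\infty,x]$, and $D_\infty$ the limit of its derivative martingale. Then $e^{-x}N_x^*\to D_\infty$ a.s., and
\[
 \frac{N^*_x-e^xD_\infty}{\sqrt{e^xD_\infty}}\longrightarrow\mathcal N(0,9)\quad\text{in law.}
\]
Moreover $N_0^*-D_\infty\in L^p$ for all $p<2$, and $\E(N_0^*-D_\infty)=-1$.
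\end{corollary}

\begin{remark}
The terms $H_\lambda$ do occur. Suppose each particle has $b\geq2$ children with i.i.d.\ $\mathcal N(2\log b,2\log b)$ displacements. Then $m(z)=b^{(z-1)^2}$, and the roots with $\re z<1$ are $1-(1\pm\ii)\sqrt{\pi j/\log b}$ for $j\ge1$. As $e^{4\pi}=286751.3\ldots$, the difference $N_x-2e^xD_\infty/\sigma^2$ is asymptotically mixed Gaussian for $b\le286751$. For larger $b$, oscillating terms of larger order appear.
\end{remark}

\begin{remark}
By \cite[Theorem~2.2]{BIM21}, $n\P(D_\infty>n)\to1$ and $\E(D_\infty\ind{D_\infty\le n})=\log n+c_D+o(1)$ for some constant $c_D$. Since $N_0^*-D_\infty$ is integrable with mean $-1$, it follows that $n\P(N_0^*>n)\to1$ and
\[
 \E\big(N_0^*\ind{N_0^*\le n}\big)=\log n+c_D-1+o(1).
\]
Killing particles at $-\alpha$ shows that $\E(D_\infty\wedge n)\le\alpha+ne^{-\alpha}$, and the choice $\alpha=\log n$ gives $c_D\le0$. This confirms the tail stated in \cite{CM22}, but corrects the constant $\log2+\gamma$ in Theorem~1.1 of its arXiv version, whose argument only determines the leading term. Also, the limit $2D_\infty$ in Proposition~3.4 there should be read with the derivative martingale of the walk of death positions, whose limit is half of ours.
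\end{remark}

The phenomenon does not need a tree. Let $k\geq0$ be a positive definite $C^1$ function on $\R^d$ that vanishes outside the unit ball, with $k(0)=1$. Let $X$ be the associated \emph{$\star$-scale invariant field}: it is continuous, centred and Gaussian, with
\[
 \E\big(X_t(z)X_{t'}(z')\big)=\int_0^{t\wedge t'}k\big(e^s(z-z')\big)\dd s .
\]
Set $V_t(z)=2dt-\sqrt{2d}X_t(z)$. Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV14} proved that $V_t(z)e^{dt-V_t(z)}\dd z$ converges a.s.\ to a random measure $\D$, the \emph{critical Gaussian multiplicative chaos}. For $\varphi\in C_c(\R^d)$, the analogue of $N_x$ is
\[
 N_x(\varphi)=\int_0^\infty\!\!\int_{\R^d}\varphi(z)\,e^{dt}\ind{V_t(z)\le x}\,\dd z\,\dd t .
\]
Informally, it counts the boxes of all sizes $e^{-t}$ whose approximate mass $e^{-V_t(z)}$ is at least $e^{-x}$.

\begin{theorem}\label{thm:gmc}
For all $\varphi\in C_c(\R^d)$ we have $e^{-x}N_x(\varphi)\to\D(\varphi)/d$ a.s., and
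\[
 e^{-x/2}\Big(N_x(\varphi)-\frac{e^x}{d}\D(\varphi)\Big)\longrightarrow\sqrt{\kappa\,\D(\varphi^2)}\;\G\quad\text{stably},
\]
where $\G$ is standard normal and, with $I(w)=\int_0^\infty(1-k(e^{-s}w))\dd s$,
\[
 \kappa=\frac1{\pi d^2}\int_{\R^d}\int_\R k(w)\,\frac{e^{-2dI(w)(1/4+\xi^2)}}{(1/4+\xi^2)^2}\,\dd\xi\,\dd w\in(0,\infty).
\]
\end{theorem}

By linearity in $\varphi$, the fluctuation field is therefore a white noise with intensity $\kappa\D$, in the sense of finite-dimensional distributions. We do not treat arithmetic walks, nor other regularisations of log-correlated fields.

Let us explain why the Cauchy fluctuations disappear. They are caused by particles that return to a low level at a late time. Such a particle changes $N_x$ and $2e^xD_\infty/\sigma^2$ by nearly the same amount. Proposition~\ref{prop:identity} is the exact form of this cancellation. It writes $Y_x$ as the limit of a martingale, built from a signed solution of the renewal equation that replaces the infinite function $\E N_x$. The use of centred characteristics and of the roots of $m=1$ follows \cite{Jan18,IKM24}. Killing at a barrier and conditional first moments are used as in \cite{BK04,Aid13,BM19}. The idea of obtaining a white noise with chaos intensity from the bracket of a martingale is taken from Lacoin \cite{Lac22}.

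Section~\ref{sec:prelim} collects random walk estimates. The three theorems are proved in Sections~\ref{sec:slln}, \ref{sec:clt} and~\ref{sec:gmc}. The letter $C$ denotes a constant that may change from line to line.

\section{The many-to-one lemma and the killed random walk}\label{sec:prelim}

Let $\F_n$ be the $\sigma$-field generated by the first $n$ generations. Write $\P_a$ for the law of the process started at $a$, so that $\P=\P_0$. Let $(S_n)$ be a random walk with step law $e^{-y}\mu(\dd y)$, started at $a$ under $\P_a$. It is centred with variance $\sigma^2>0$. The following lemma is classical \cite[Theorem~1.1]{Shi15}.

\begin{lemma}[Many-to-one lemma]
If $u_0,\dots,u_n$ denotes the ancestral line of $u$, then for all measurable $f\ge0$,
\[
 \E_a\sum_{|u|=n}f(V(u_0),\dots,V(u_n))=\E_a\big(e^{S_n-a}f(S_0,\dots,S_n)\big).
\]
\end{lemma}

For $\alpha\ge0$, let $\T_\alpha$ be the set of particles whose ancestral line, the particle included, stays in $(-\alpha,\infty)$. Summing the lemma over the first passages below $-\alpha$ gives
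\begin{equation}\label{eq:min}
 \P(\T_\alpha\ne\T)\le e^{-\alpha}.
\end{equation}
Note also that $\inf_{|u|=n}V(u)\ge-\log W_n\to\infty$ a.s.

Let $\tau=\inf\{n\geq 0:S_n\le0\}$. For each $a>0$ we have $\P_a(\tau>n)\le C_an^{-1/2}$ \cite{Koz76}. We set
\[
 Gp(a)=\E_a\sum_{n<\tau}p(S_n),\qquad h_x(a)=\E_a\sum_{n<\tau}e^{S_n-x}\ind{S_n\le x},
\]
both being zero for $a\le0$.

\begin{lemma}\label{lem:green}
For all $a>0$, $y\ge0$ and $x\in\R$,
\[
 G\mathbf 1_{[y,y+1]}(a)\le C(1+a\wedge y)\quad\text{and}\quad h_x(a)\le C(1+a).
\]
If $\mu$ is not carried by any $h\Z$, then $h_x(a)/a\to2/\sigma^2$ when both $a$ and $x-a$ tend to infinity.
\end{lemma}

\begin{proof}
Let $L_+$ be the first strict ascending ladder height of $S$, and $-L_-$ the first weak descending one. They have finite means $\ell_\pm$. The Wiener--Hopf factorisation \cite[Chapter~XVIII]{Fel71} reads
\[
 1-\E e^{\ii\xi S_1}=(1-\E e^{\ii\xi L_+})(1-\E e^{-\ii\xi L_-}).
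\]
It shows that $\ell_+\ell_-=\sigma^2/2$, and that $L_+$ is non-arithmetic if $S_1$ is. Let $U_\pm$ be the renewal measures of $L_\pm$. They give mass at most $C(1+l)$ to any interval of length $l$. By duality (see \cite[Section~5]{BIM21}),
\[
 Gp(a)=\int_{[0,a)}U_-(\dd s)\int_{[0,\infty)}U_+(\dd t)\,p(a-s+t).
\]
For $p=\mathbf 1_{[y,y+1]}$, the inner integral is bounded and vanishes unless $s\ge a-y-1$. This gives the first bound. Next, $h_x(a)=\int_{[0,a)}\psi(x-a+s)U_-(\dd s)$, where $\psi(y)=\int_{[0,y]}e^{t-y}U_+(\dd t)$ is bounded. In the non-arithmetic case $\psi(y)\to1/\ell_+$ by the key renewal theorem. As $U_-([0,a))\sim a/\ell_-$, the remaining claims follow.
\end{proof}

The two lemmas show that, for measurable $p\ge0$ and $\alpha>0$,
\begin{equation}\label{eq:first}
 \E\sum_{u\in\T_\alpha}p(V(u))\le C\sum_{j\ge0}(1+\alpha\wedge j)\sup_{y+\alpha\in[j,j+1]}e^yp(y),
\end{equation}
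where $C$ does not depend on $\alpha$ or $p$. In particular $N_x<\infty$ a.s., by \eqref{eq:min}.

\section{Proof of Theorem~\ref{thm:slln}}\label{sec:slln}

Translating the process by $\alpha>0$ multiplies $D_\infty$ by $e^{-\alpha}$ and replaces $N_x$ by $N_{x-\alpha}$. By \eqref{eq:min}, it is therefore enough to prove the convergences under $\P_\alpha$ on the event $\Omega^+=\{\T_0=\T\}$, for each fixed $\alpha$. In this section constants may depend on $\alpha$. Let $N_x^+=\#\{u\in\T_0:V(u)\le x\}$ and $Z_n(x)=\E_\alpha(e^{-x}N^+_x\mid\F_n)$. The branching property and the many-to-one lemma give
\begin{equation}\label{eq:Z}
 Z_n(x)=e^{-x}\#\{u\in\T_0:|u|<n,\ V(u)\le x\}+\sum_{u\in\T_0,\,|u|=n}e^{-V(u)}h_x(V(u)).
\end{equation}
For $x$ in the block $I_j=[8^j,8^{j+1}]$, we compare $e^{-x}N_x^+$ with $Z_{2^j}(x)$. The proofs of the next two lemmas are given at the end of the section.

\begin{lemma}\label{lem:mean}
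A.s.\ on $\Omega^+$, $\sup_{x\in I_j}|Z_{2^j}(x)-2D_\infty/\sigma^2|\to0$ as $j\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:conc}
Assume \eqref{eq:AC}. For every $\eta>0$, a.s.\ $\max_{x\in I_j\cap\eta\Z}|e^{-x}N_x^+-Z_{2^j}(x)|\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slln}]
Under \eqref{eq:AC}, the lemmas give the a.s.\ convergence along $\eta\Z$. Since $x\mapsto N_x$ is non-decreasing, we conclude by letting $\eta\to0$ along a sequence.

If \eqref{eq:AC} fails, then $W_n+D_n\to0$ a.s. For fixed $n$, the first term of \eqref{eq:Z} tends to $0$ as $x\to\infty$, by dominated convergence. On $\Omega^+$ the second term is at most $C(W_n+D_n)$. The conditional Markov inequality, applied to the event $\{Z_n(x)\le\epsilon^2\}$, gives
\[
 \limsup_{x\to\infty}\P_\alpha(e^{-x}N_x>\epsilon,\ \Omega^+)\le\epsilon+\P_\alpha\big(C(W_n+D_n)\ge\epsilon^2/2\big).
\]
It remains to let $n\to\infty$.
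\end{proof}

We shall use the strong law in the following form, under $\P$.

\begin{corollary}\label{cor:char}
Under the assumptions of the first part of Theorem~\ref{thm:slln}, the following holds a.s. For every measurable and a.e.\ continuous $v$ such that $|v(t)|\le Ce^{t-\epsilon|t|}$ for some $C,\epsilon>0$,
\[
 \lim_{x\to\infty}e^{-x}\sum_{u\in\T}v(x-V(u))=\frac{2D_\infty}{\sigma^2}\int_\R v(t)e^{-t}\dd t .
\]
\end{corollary}

\begin{proof}
The measure $e^{-x}\sum_u\delta_{x-V(u)}$ gives mass $e^{-x}N_{x-t}$ to $[t,\infty)$. This mass converges to $2D_\infty e^{-t}/\sigma^2$, which proves the claim for compactly supported $v$. It is also at most $e^{-t}\sup_ye^{-y}N_y$, which controls the tails uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $R_j$ be the sum of $(1+V(u))e^{-V(u)}$ over all $u$ with $|u|\le2^j$ and $V(u)>8^j/2$. By the many-to-one lemma,
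\[
 \E_\alpha R_j\le C8^{-j}\sum_{n\le2^j}\E_\alpha S_n^2\le C2^{-j},
\]
so $R_j\to0$ a.s. These particles contribute at most $CR_j$ to $Z_{2^j}(x)$ and to $D_{2^j}$. The particles with $|u|<2^j$ and $V(u)\le8^j/2$ contribute at most $2^je^{-8^j/2}\sup_nW_n$ to $Z_{2^j}(x)$. The remaining particles satisfy $|u|=2^j$, $V(u)\ge-\log W_{2^j}$ and $x-V(u)\ge8^j/2$. By Lemma~\ref{lem:green}, $h_x(V(u))=(2/\sigma^2+o(1))V(u)$ for these particles, uniformly in $u$ and $x\in I_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
For $u\in\T_0$, let $B_u(x)$ be the sum of $e^{-V(v)}h_x(V(v))$ over the children $v$ of $u$. The martingale $Z_n(x)$ converges to $e^{-x}N_x^+$, so
\begin{equation}\label{eq:incr}
 e^{-x}N_x^+-Z_{2^j}(x)=\sum_{n\ge2^j}\ \sum_{u\in\T_0,\,|u|=n}\big(B_u(x)-\E_\alpha(B_u(x)\mid\F_n)\big).
\end{equation}
Let $A(y)=(1+y)W_1+\widetilde W_1$, computed from the displacements of the children of the root. Let $A_u(\cdot)$ be its copy computed from the displacements of the children of $u$, and put $a_u=e^{-V(u)}A_u(V(u))$. By Lemma~\ref{lem:green}, $B_u(x)\le Ca_u$ for all $x$. Also $\E A(y)\le C(1+y)$.

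Call $u$ \emph{large} if $a_u>e^{-V(u)/2}$, \emph{low} if it is not large and $V(u)\le j^2$, and \emph{regular} otherwise. We split $B_u(x)$, and hence \eqref{eq:incr}, into three parts accordingly.

\textbf{Large particles.} By the many-to-one lemma and Lemma~\ref{lem:green},
\[
 \E_\alpha\sum_{u\in\T_0}a_u\ind{u\text{ large}}\le C\sum_{i\ge0}\E\big(A(i+1);\,A(i+1)>e^{i/2}\big).
\]
Using $(a+b)\ind{a+b>t}\le2a\ind{a>t/2}+2b\ind{b>t/2}$, we bound the right-hand side by
\[
 C\E\big(W_1(1+\log_+W_1)^2+\widetilde W_1(1+\log_+\widetilde W_1)\big)<\infty.
\]
So the series of the $a_u\ind{u\text{ large}}$ converges a.s., as does the series of their conditional expectations. These series depend neither on $x$ nor on $j$, and their tails dominate the first part of \eqref{eq:incr}.

\textbf{Low particles.} The Markov property of $S$ at time $2^j$ and Lemma~\ref{lem:green} give
\[
 \E_\alpha\sum_{u\in\T_0,\,|u|\ge2^j}a_u\ind{V(u)\le j^2}\le C\,\P_\alpha(\tau>2^j)\sum_{i\le j^2}(2+i)^2\le C2^{-j/2}j^6.
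\]
This is summable in $j$. So the second part tends to $0$ a.s., uniformly in $x$.

\textbf{Regular particles.} The terms of the third part are orthogonal. For each $x$, its second moment is thus at most
\[
 C\E_\alpha\sum_{u\in\T_0}a_ue^{-V(u)/2}\ind{V(u)>j^2}\le C\sum_{i\ge j^2}(2+i)e^{-i/2}\le Ce^{-j^2/3}.
\]
There are $O(8^j)$ points in $I_j\cap\eta\Z$, so the Borel--Cantelli lemma applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

Fix $\delta\in(0,1/4)$ such that \eqref{eq:L2} holds for $|\theta-1/2|\le\delta$. For $\beta\ge\theta>0$ we have $W_1(\beta)\le W_1(\theta)^{\beta/\theta}$. Taking $\theta=1/2+\delta$, we see that
\begin{equation}\label{eq:moments}
 \E\big(W_1(\beta)^p\big)<\infty\quad\text{whenever }\beta\ge\tfrac12-\delta,\quad 1\le p\le2,\quad p\beta\le1+2\delta.
\end{equation}
So $m$ is holomorphic on $1/2-\delta<\re z<1+2\delta$. As $\widetilde W_1\le CW_1(1-\delta)$, condition \eqref{eq:AC} holds. Jensen's inequality gives $m(1/2)=\E e^{S_1/2}\ge1$, so by \eqref{eq:smooth} the measure $\mu$ has a non-zero absolutely continuous part. In particular, Theorem~\ref{thm:slln} applies, and $1$ is the only root on the line $\re z=1$.

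The proof is based on the next two lemmas, which are proved at the end of the section.

\begin{lemma}\label{lem:kernel}
There is $\epsilon\in(0,\delta)$ such that the roots of $m=1$ with $1/2-\epsilon\le\re z\le1+\epsilon$ are finitely many, and none has its real part in $[\frac12-\epsilon,\frac12)\cup(\frac12,\frac12+\epsilon]\cup(1,1+\epsilon]$. For $\theta\in\{\frac12-\epsilon,\frac12+\epsilon,1+\epsilon\}$ there are real c\`adl\`ag functions $F_\theta$ such that
\[
 F_\theta=\mathbf 1_{[0,\infty)}+\mu*F_\theta,\qquad|F_\theta(t)|\le Ce^{\theta t},\qquad F_{\theta'}-F_\theta=\sum_{\theta<\re\lambda<\theta'}P_\lambda\quad(\theta<\theta').
\]
\end{lemma}

\begin{lemma}\label{lem:H}
For $\lambda\in\Lambda$ and $x\in\R$, the sequence $\sum_{|u|=n}P_\lambda(x-V(u))$ is a uniformly integrable martingale.
\end{lemma}

The martingale in Lemma~\ref{lem:H} is $e^{\lambda x}$ times a polynomial in $x$ of bounded degree. So the lemma proves the claims on $H_\lambda$.

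Set $F=F_{1/2+\epsilon}$ and
\[
 \Delta(t)=\sum_{|v|=1}F(t-V(v))-\mu*F(t).
\]
This is a centred random function. Let $\Delta_u$ be its copy computed from the displacements of the children of $u$.

\begin{proposition}\label{prop:identity}
For all $x\in\R$, almost surely,
\[
 Y_x=F(x)+\lim_{n\to\infty}\sum_{|u|<n}\Delta_u(x-V(u)).
\]
\end{proposition}

\begin{proof}
Since $\mu*F=F-\mathbf 1_{[0,\infty)}$, the sum telescopes:
\[
 F(x)+\sum_{|u|<n}\Delta_u(x-V(u))=\sum_{|u|<n}\ind{V(u)\le x}+\sum_{|u|=n}F(x-V(u)).
\]
The first term on the right increases to $N_x$. In the second, we write $F=F_{1+\epsilon}-P_1-\sum_{\lambda\in\Lambda}P_\lambda$. The contribution of $F_{1+\epsilon}$ is at most $Ce^{(1+\epsilon)x}W_n(1+\epsilon)\le Ce^{(1+\epsilon)x}W_n^{1+\epsilon}$, which tends to $0$. By \eqref{eq:bc}, $1-m(z)\sim-\sigma^2(z-1)^2/2$ as $z\to1$. Hence $P_1(t)=-\frac2{\sigma^2}(t+b)e^t$ for some constant $b$, and
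\[
 \sum_{|u|=n}P_1(x-V(u))=\frac2{\sigma^2}e^x\big(D_n-(x+b)W_n\big)\longrightarrow\frac2{\sigma^2}e^xD_\infty.
\]
The other terms converge by Lemma~\ref{lem:H}.
\end{proof}

The next lemma is the form of the martingale central limit theorem that we need.

\begin{lemma}\label{lem:mclt}
Let $\Delta^*(t)$, $t\in\R$, be real centred functions of the first generation, with copies $\Delta^*_u(t)$, and let $v(t)=\E\Delta^*(t)^2$. Assume $|\Delta^*(t)|\le\Xi\rho(t)$, where $\E\Xi^2<\infty$, $\rho$ is non-decreasing and $\rho(t)=O(e^{(1/2+\epsilon)t})$ as $t\to-\infty$. Let $b_x>0$ satisfy $\rho(x+c)=o(b_x)$ for all $c$. Assume that a.s., as $x\to\infty$,
\[
 \sum_{u\in\T}\rho(x-V(u))^2=O(b_x^2)\quad\text{and}\quad b_x^{-2}\sum_{u\in\T}v(x-V(u))\to\eta^2.
\]
Then $b_x^{-1}\lim_n\sum_{|u|<n}\Delta^*_u(x-V(u))\to\eta\G$ stably, with $\G$ standard normal.
\end{lemma}

\begin{proof}
By \eqref{eq:min} with $\alpha=x$, we may restrict the sums to $u\in\T_x$. The terms $\ind{u\in\T_x}\Delta_u^*(x-V(u))$ are orthogonal, and by \eqref{eq:first} their second moments are summable. So their sum converges in $L^2$ and does not depend on the order of summation.

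Enumerate $\mathcal U$ so that parents precede their children, and reveal the offspring of the vertices in that order. The terms become martingale differences, for a filtration that does not depend on $x$. After division by $b_x$, the sum of their conditional variances tends to $\eta^2$ in probability. For $c>0$, the conditional Lindeberg sum at level $c$ is at most
\[
 b_x^{-2}\sum_{u\in\T}\rho(x-V(u))^2\cdot\E\big(\Xi^2;\Xi>t\big)\Big|_{t=cb_x/\rho(x-\inf V)},
\]
which tends to $0$ a.s. For each $x$, we cut the series after finitely many terms, so that the normalised remainder tends to $0$ in $L^2$. The stable martingale central limit theorem \cite[Corollary~3.1]{HH80} then gives the claim along every sequence $x\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $\Xi=1+W_1(\frac12-\epsilon)+W_1(\frac12+\epsilon)$, which is in $L^2$.

\textbf{Proof of (i).} Here $F=F_{1/2+\epsilon}=F_{1/2-\epsilon}$. Applying the bound of Lemma~\ref{lem:kernel} with each of the two exponents, we get
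\begin{equation}\label{eq:env}
 |F(t)|\le C\rho(t),\qquad|\Delta(t)|\le C\Xi\rho(t),\qquad\text{where }\rho(t)=e^{t/2-\epsilon|t|}.
\end{equation}
Given reals $a_i,s_i$, let $\Delta^*(t)=\sum_ia_ie^{-s_i/2}\Delta(t+s_i)$. By Proposition~\ref{prop:identity},
\[
 \sum_ia_ie^{-(x+s_i)/2}Y_{x+s_i}=e^{-x/2}\lim_n\sum_{|u|<n}\Delta_u^*(x-V(u))+o(1).
\]
The function $v(t)=\E\Delta^*(t)^2$ is c\`adl\`ag by dominated convergence. Corollary~\ref{cor:char}, applied to $v$ and to $\rho^2$, shows that Lemma~\ref{lem:mclt} applies with $b_x=e^{x/2}$ and $\eta^2=2D_\infty\sigma^{-2}\int v(t)e^{-t}\dd t$.

Let $z=1/2+\ii\xi$. Taking Laplace transforms in the renewal equation gives
\begin{equation}\label{eq:laplace}
 \int e^{-zt}F(t)\dd t=\frac1{z(1-m(z))},\qquad\int e^{-zt}\Delta(t)\dd t=\frac{W_1(z)-m(z)}{z(1-m(z))}.
\end{equation}
By Plancherel's theorem, $\int v(t)e^{-t}\dd t=\sum_{i,j}a_ia_j\Gamma(s_i-s_j)$. The Cram\'er--Wold device now gives the convergence.

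If $\Gamma(0)=0$, then a.s.\ $W_1(z)=m(z)$ for all $\xi$, by continuity. The first generation is then deterministic, which is impossible because $\mu$ is not purely atomic.

Finally, \eqref{eq:first} gives $\E\sum_{u\in\T_\alpha}\rho(x-V(u))^2\le C(1+\alpha)e^x$. By \eqref{eq:min} and Doob's inequality,
\begin{equation}\label{eq:tail}
 \P\Big(\sup_n\Big|\sum_{|u|<n}\Delta_u(x-V(u))\Big|>te^{x/2}\Big)\le e^{-\alpha}+\frac{C(1+\alpha)}{t^2}.
\end{equation}
The choice $\alpha=2\log t$ proves the tail bound. It also shows that the martingale is uniformly integrable, so that $\E Y_x=F(x)$.

\textbf{Proof of (ii).} Now $F=F_{1/2-\epsilon}+\sum_{\re\lambda=1/2}P_\lambda$. For $\lambda\in\Lambda_0$, the leading term of $P_\lambda(t)$ is $c_\lambda t^{r-1}e^{\lambda t}$, with $c_\lambda=-r/(\lambda m^{(r)}(\lambda))$. As $\sum_{|v|=1}(1+|V(v)|)^{r}e^{-V(v)/2}\le C\Xi$, we obtain for $t\ge1$
\begin{equation}\label{eq:critical}
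 \Delta(t)=t^{r-1}e^{t/2}\Big(\sum_{\lambda\in\Lambda_0}c_\lambda e^{\ii t\im\lambda}(W_1(\lambda)-1)+O(\Xi/t)\Big).
\end{equation}
For $t\le1$ we still have $|\Delta(t)|\le C\Xi e^{(1/2+\epsilon)t}$. We apply Lemma~\ref{lem:mclt} to $\Delta$ with $b_x=x^{r-1/2}e^{x/2}$. For $\rho$ we take a multiple of the function equal to $(1+t)^{r-1}e^{t/2}$ for $t\ge0$ and to $e^{(1/2+\epsilon)t}$ for $t<0$. Note that $F(x)=o(b_x)$.

By Corollary~\ref{cor:char}, the measure $\sum_ue^{-V(u)}\delta_{V(u)-y}$ converges vaguely as $y\to\infty$ to $2D_\infty/\sigma^2$ times Lebesgue measure. Cutting $[0,x]$ into unit intervals, we deduce that for each $\omega\in\R$, a.s.,
\[
 \sum_{V(u)\le x}e^{-V(u)}(x-V(u))^{2r-2}e^{\ii\omega(x-V(u))}=\frac{2D_\infty}{\sigma^2}\int_0^xt^{2r-2}e^{\ii\omega t}\dd t+o(x^{2r-1}).
\]
The integral is $x^{2r-1}/(2r-1)$ for $\omega=0$, and $O(x^{2r-2})$ otherwise. The case $\omega=0$ gives $\sum_u\rho(x-V(u))^2=O(b_x^2)$. Now expand $v(t)=\E|\Delta(t)|^2$ using \eqref{eq:critical}. In $e^{-x}\sum_uv(x-V(u))$, the error terms and the particles with $V(u)>x-1$ contribute $O(x^{2r-2}\log x)$. The cross terms have non-zero frequency and contribute $o(x^{2r-1})$. The diagonal terms give the announced variance.
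\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bbm}]
Let $V(u)$ be the position at which the particle $u$ is born. This is a branching random walk with first generation $2\delta_X$, where $X$ has a density and $\E e^{-zX}=1/(1+2z-z^2)$. Hence
\[
 1-m(z)=-\frac{(z-1)^2}{1+2z-z^2}.
\]
So Theorem~\ref{thm:clt} applies with $\sigma^2=1$, $\Lambda=\varnothing$ and $r=0$. We have $N_x=1+2N_x^*$ for $x\ge0$.

The two derivative martingales have the same limit. Indeed, kill the Brownian particles at $-\alpha$. The sum of $(\alpha+y)e^{-y}$ over their positions $y$ at time $t$ is then a uniformly integrable martingale \cite{Kyp04}. By the branching property, the conditional expectation of its limit, given the trajectories up to the births of generation $n$, is the same sum taken over these births. On the event that no particle is killed, letting $n\to\infty$ identifies the two limits. This event has probability at least $1-e^{-\alpha}$.

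For $z=1/2+\ii\xi$ put $q=1/4+\xi^2$. Then $|z|^2=|z-1|^2=q$, $\E|W_1(z)|^2=2$ and $|1+2z-z^2|^2=2+4q+q^2$. Therefore
\[
 \Gamma(0)=\frac1{2\pi}\int_\R\Big(\frac8{q^2}+\frac2q\Big)\dd\xi=18.
\]
So $e^{-x/2}(2N_x^*-2e^xD_\infty)$ converges stably to $6\sqrt{D_\infty}\,\G$. Inverting \eqref{eq:laplace} gives $F(t)=-1$ for $t\ge0$ and $F(t)=2(t-1)e^t$ for $t<0$. Hence $\E(1+2N_0^*-2D_\infty)=F(0)=-1$. The moments follow from the tail bound of Theorem~\ref{thm:clt}.
\end{proof}

We finish the section with the two postponed proofs.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We use a decomposition due to Stone \cite{Sto66}. The convex function $\theta\mapsto\int e^{-\theta y}\mu_s(\dd y)$ is less than $1$ at $1/2$ and at $1$. It is therefore less than $1$ on $J=[1/2-\epsilon,1+\epsilon]$, if $\epsilon$ is small. By approximating the density of $\mu-\mu_s$, we can write $\mu=\mu_1+\mu_2$, where $\mu_1$ has a $C_c^\infty$ density and
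\[
 \sup_{\theta\in J}\int e^{-\theta y}|\mu_2|(\dd y)<1.
\]
Write $m=m_1+m_2$ accordingly. On the strip $\re z\in J$, the function $|m_2|$ is bounded by a constant less than $1$, and $m_1$ decays faster than any power of $\im z$. So $|1-m|$ is bounded below for large $|\im z|$, and there are finitely many roots. Decreasing $\epsilon$ gives the first claim.

Let $\nu=\sum_{n\ge0}\mu_2^{*n}$ and $K(t)=\nu((-\infty,t])$. Since $\int e^{-\theta y}|\nu|(\dd y)\le C$ on $J$, we have $|K(t)|\le Ce^{\theta t}$ for $\theta\in J$. Moreover $K=\mathbf 1_{[0,\infty)}+\mu_2*K$, and $K$ has Laplace transform $1/(z(1-m_2(z)))$. Define
\[
 F_\theta(t)=K(t)+\frac1{2\pi\ii}\int_{\theta+\ii\R}e^{zt}\chi(z)\dd z,\qquad\chi(z)=\frac{m_1(z)}{z(1-m(z))(1-m_2(z))}.
\]
The integral converges absolutely. So $F_\theta$ is real, c\`adl\`ag and bounded by $Ce^{\theta t}$. By Fubini's theorem,
\[
 F_\theta(t)-\mu*F_\theta(t)=\ind{t\ge0}-\mu_1*K(t)+\frac1{2\pi\ii}\int_{\theta+\ii\R}\frac{e^{zt}m_1(z)}{z(1-m_2(z))}\dd z.
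\]
The last two terms cancel, by Laplace inversion for the continuous function $\mu_1*K$. Finally,
\[
 \chi(z)=\frac1{z(1-m(z))}-\frac1{z(1-m_2(z))},
\]
and the last fraction is holomorphic on the strip. The formula for $F_{\theta'}-F_\theta$ follows from the residue theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
We have $P_\lambda(t)-\mu*P_\lambda(t)=\Res_{z=\lambda}e^{zt}/z=0$. So $M_n=\sum_{|u|=n}P_\lambda(x-V(u))$ is a martingale. Write $M_n=M_0+\sum_{|u|<n}d_u$, where $d_u$ is the sum of the terms of the children of $u$ minus the term of $u$.

Let $\beta=\re\lambda$ and $p=\min(2,(1+\delta)/\beta)$. Choose $\beta_-<\beta<\beta_+<1$ with $p\beta_->1$ and $p\beta_+\le1+2\delta$. Then $|P_\lambda(x-y)|\le C(e^{-\beta_-y}+e^{-\beta_+y})$, and \eqref{eq:moments} gives
\[
 \E(|d_u|^p\mid\F_{|u|})\le C\big(e^{-p\beta_-V(u)}+e^{-p\beta_+V(u)}\big).
\]
The $d_u$ of one generation are conditionally independent and centred. Burkholder's inequality for $1<p\le2$, together with \eqref{eq:first}, yields
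\[
 \E\sup_n\Big|\sum_{u\in\T_\alpha,\,|u|<n}d_u\Big|^p\le C\E\sum_{u\in\T_\alpha}|d_u|^p\le Ce^{(p\beta_+-1)\alpha}.
\]
Hence $\P(\sup_n|M_n-M_0|>t)\le e^{-\alpha}+Ct^{-p}e^{(p\beta_+-1)\alpha}$. For $t>1$ and $e^{\beta_+\alpha}=t$, this bound is $Ct^{-1/\beta_+}$, which is integrable at infinity.
\end{proof}

\section{Proof of Theorem~\ref{thm:gmc}}\label{sec:gmc}

Let $(\F_t)$ be the filtration of the field, and let $A$ be a ball containing the $1$-neighbourhood of the support of $\varphi$. We use three facts from \cite[Proposition~1, Theorem~4 and the Appendix]{DRSV14}. Almost surely, as $t\to\infty$,
\[
 \int_Ae^{dt-V_t(z)}\dd z\to0,\qquad \D_t(\varphi):=\int\varphi(z)V_t(z)e^{dt-V_t(z)}\dd z\to\D(\varphi),
\]
and $\inf\{V_t(z):t\ge0,z\in A\}>-\infty$. Let $\Omega_\alpha$ be the event that this infimum exceeds $-\alpha$. Thus $\P(\Omega_\alpha)\to1$ as $\alpha\to\infty$.

Write $\underline V_t(z)=\min_{s\le t}V_s(z)$ and $\|p\|=\int|p(y)|e^y\dd y$. Under the probability with density $e^{dt-V_t(z)}$, the process $V(z)$ is a driftless Brownian motion with variance $2d$. Killed at $-\alpha$, it has Green function $\min(\alpha,y+\alpha)/d$. Hence for $p\ge0$,
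\begin{equation}\label{eq:G}
 \int_0^\infty e^{dt}\,\E\big(p(V_t(z)-x);\ \underline V_t(z)>-\alpha\big)\dd t\le\frac\alpha d\,e^x\|p\|.
\end{equation}

The role of $F$ is now played by $f(y)=-(1+y_+)e^{-y_+}/d$. It is $C^1$, has a bounded second derivative off the origin, and satisfies $d(f+2f'+f'')=-\mathbf 1_{(-\infty,0)}$ there. Also $f'=g_0/d$, with $g_0(y)=y_+e^{-y}$. By It\^o's formula, for each $z$,
\begin{multline*}
 e^{dT}f(V_T(z)-x)-f(-x)+\int_0^Te^{dt}\ind{V_t(z)\le x}\dd t\\=-\sqrt{2/d}\int_0^Te^{dt}g_0(V_t(z)-x)\,\dd X_t(z).
\end{multline*}
Integrating against $\varphi(z)\dd z$, we obtain a continuous martingale $M^x_T$. For fixed $T$, both $M_T^x$ and its bracket are bounded uniformly in $x$.

For $y\geq x$ we have $f(y-x)=-e^{x-y}(y+1-x)/d$. For $-\alpha<y<x$, the two sides differ by at most $C_{x,\alpha}e^{-y}$. The three facts above thus give, for $x\ge0$,
\begin{equation}\label{eq:M}
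 M^x_\infty=N_x(\varphi)-\frac{e^x}d\D(\varphi)+\frac1d\int\varphi(z)\dd z\quad\text{a.s.}
\end{equation}
From now on $z'$ stands for $z+e^{-t}w$. The bracket is given by $e^{-x}\langle M^x\rangle_\infty=\frac2dQ_x(g_0)$, where
\[
 Q_x(g)=e^{-x}\int_0^\infty\!e^{dt}\iint k(w)\varphi(z)\varphi(z')\,g(V_t(z)-x)\,g(V_t(z')-x)\,\dd z\,\dd w\,\dd t.
\]

\begin{lemma}\label{lem:onepoint}
We have $e^{-x}N_x(\varphi)\to\D(\varphi)/d$ a.s. If $\|p\|<\infty$, then in probability
\[
 e^{-x}\int_0^\infty\!\!\int\varphi(z)e^{dt}p(V_t(z)-x)\,\dd z\,\dd t\longrightarrow\frac{\D(\varphi)}d\int p(y)e^y\dd y.
\]
\end{lemma}

\begin{proof}
We may assume $\varphi\ge0$. Stop $M^x$ when $\min_AV_t$ first reaches $-\alpha$. By the inequality $2ab\le a^2+b^2$ and \eqref{eq:G}, the stopped bracket has mean at most $C\alpha e^x\|g_0^2\|$, and $\|g_0^2\|=2$. So $\P(|M_\infty^x|>e^{3x/4},\,\Omega_\alpha)\le C\alpha e^{-x/2}$. The Borel--Cantelli lemma along $\eta\N$, \eqref{eq:M} and monotonicity in $x$ give the first claim.

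The second claim follows for linear combinations of the functions $\mathbf 1_{(-\infty,a]}$. These are dense for the norm $\|\cdot\|$, and \eqref{eq:G} extends the claim to all $p$.
\end{proof}

The main step is a law of large numbers for the bracket, whose proof closes the article.

\begin{lemma}\label{lem:bracket}
Let $g\ge0$ with $\|g^2\|<\infty$, and let $\hat g$ be the Fourier transform of $g(y)e^{y/2}$. Then in probability
\[
 Q_x(g)\longrightarrow\frac{\D(\varphi^2)}{2\pi d}\iint k(w)\,|\hat g(\xi)|^2e^{-2dI(w)(1/4+\xi^2)}\,\dd\xi\,\dd w.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gmc}]
As $|\hat g_0(\xi)|^2=(1/4+\xi^2)^{-2}$, Lemma~\ref{lem:bracket} shows that $e^{-x}\langle M^x\rangle_\infty\to\eta:=\kappa\D(\varphi^2)$ in probability. Fix $T$, and apply the Dambis--Dubins--Schwarz theorem to $e^{-x/2}(M^x_{T+\cdot}-M^x_T)$. We get
\[
 e^{-x/2}M^x_\infty=\beta^x(\eta_x)+o(1),
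\]
where $\beta^x$ is a Brownian motion independent of $\F_T$, and $\eta_x\to\eta$ in probability.

The variable $\eta^T=\kappa\D_T(\varphi^2)_+$ is $\F_T$-measurable and tends to $\eta$ a.s. By continuity of Brownian paths, $\beta^x(\eta_x)-\beta^x(\eta^T)\to0$ in probability as $x\to\infty$ and then $T\to\infty$. Given $\F_T$, the variable $\beta^x(\eta^T)$ is centred Gaussian with variance $\eta^T$. Therefore
\[
 \E\big(Z\exp(\ii\xi e^{-x/2}M_\infty^x)\big)\to\E\big(Z\exp(-\xi^2\eta/2)\big)
\]
for all bounded $Z$ measurable with respect to some $\F_{T_0}$, and by density for all bounded $\F_\infty$-measurable $Z$. We conclude with \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bracket}]
We fix $\alpha$ and work on $\Omega_\alpha$. Constants may depend on $\alpha$.

\textbf{Reductions.} By the Cauchy--Schwarz inequality and \eqref{eq:G},
\[
 \E\big(|Q_x(g_1)-Q_x(g_2)|;\Omega_\alpha\big)\le C\|(g_1-g_2)^2\|^{1/2}\big(\|g_1^2\|^{1/2}+\|g_2^2\|^{1/2}\big).
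\]
The announced limit is also continuous on $L^2(e^y\dd y)$. So we may assume that $g$ is Lipschitz with compact support. Any bounded range of times then contributes $O(e^{-x})$ to $Q_x(g)$. By uniform continuity and \eqref{eq:G}, we may thus replace $\varphi(z')$ by $\varphi(z)$. We may also restrict the integral to $t\ge L$, for a fixed integer $L$.

\textbf{Removing the large scales.} Let $R=V_{t-L}(z')-V_{t-L}(z)$, and set
\[
 \Psi_t(z)=\int k(w)\,g(V_t(z)-x)\,g(V_t(z')-R-x)\,\dd w.
\]
We claim that replacing $V_t(z')$ by $V_t(z')-R$ causes an error of at most $Ce^{-L/2}$ in $L^1(\Omega_\alpha)$, uniformly in $x$.

Write $R=\sum_{j\ge L}R_j$, where $R_j$ is the increment of $V(z')-V(z)$ over the time interval $[(t-j-1)_+,(t-j)_+]$. Since $k$ is Lipschitz and $|w|\le1$, we have $\E R_j^2\le Ce^{-j}$. As $g$ is Lipschitz, it suffices to show that
\begin{equation}\label{eq:Rj}
 \int_j^\infty e^{dt}\,\E\big(g(V_t(z)-x)|R_j|;\Omega_\alpha\big)\dd t\le Ce^{x-j/2}.
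\end{equation}
For $t\ge j+1$, let $s=t-j-1$ and $U=V_t(z)-V_s(z)$. The pair $(U,R_j)$ is independent of $\F_s$, and its law does not depend on $t$. Condition on this pair and apply \eqref{eq:G} in the variable $s$, with $p=g(\cdot+U)$. This part of the integral is then at most $Ce^x\E(e^{d(j+1)-U}|R_j|)$. The process $e^{dt-V_t(z)}$ has independent multiplicative increments of mean one, and $R_j$ depends only on the first unit of time after $s$. So the last expectation is at most $(\E e^{2(d-V_1(z))})^{1/2}(\E R_j^2)^{1/2}\le Ce^{-j/2}$. For $t\in[j,j+1]$, we use $g(y)\le Ce^{-y}$, and bound $\E(e^{dt-V_t(z)}|R_j|)$ in the same way. This proves \eqref{eq:Rj}.

\textbf{Averaging over the small scales.} Let $B$ and $B'$ be the increments of $V(z)$ and $V(z')$ over $[t-L,t]$. Their joint law depends only on $L$ and $w$. Hence
\[
 \E(\Psi_t(z)\mid\F_{t-L})=p_L(V_{t-L}(z)-x),\qquad p_L(y)=\int k(w)\E\big(g(y+B)g(y+B')\big)\dd w,
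\]
and $\|p_L\|<\infty$. Set
\[
 \zeta_t(z)=\big(\Psi_t(z)-p_L(V_{t-L}(z)-x)\big)\ind{\underline V_{t-L}(z)>-\alpha}.
\]
Let $L\le t\le\tilde t$. If $\tilde t\ge t+L$, then $\zeta_t(z)$ and $\zeta_{\tilde t}(\tilde z)$ are orthogonal, by conditioning on $\F_{\tilde t-L}$. They are also orthogonal if $|z-\tilde z|>3e^{L-t}$. Indeed, after time $t-L$ the increments of the field on sets at distance larger than $e^{L-t}$ are independent. So the two variables are independent given $\F_{t-L}$, and the first has conditional mean zero.

For given $(t,z)$, the points $(\tilde t,\tilde z)$, earlier or later, to which neither case applies have total mass at most $C_L$ for the measure $e^{d\tilde t}\dd\tilde z\,\dd\tilde t$. Since $0\le\Psi\le C$, we obtain from \eqref{eq:G}
\[
 \E\Big(\int_L^\infty\!\!\int\varphi(z)^2e^{dt}\zeta_t(z)\,\dd z\,\dd t\Big)^2\le C_L\int_L^\infty\!\!\int_Ae^{dt}\E\zeta_t(z)^2\,\dd z\,\dd t\le C_Le^x.
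\]
After multiplication by $e^{-x}$, this integral therefore tends to $0$ in probability. By Lemma~\ref{lem:onepoint}, applied to $\varphi^2$ and $p_L$, we deduce that in probability on $\Omega_\alpha$,
\[
 e^{-x}\int_L^\infty\!\!\int\varphi(z)^2e^{dt}\Psi_t(z)\,\dd z\,\dd t\longrightarrow\frac{\D(\varphi^2)}d\,e^{dL}\|p_L\|.
\]

\textbf{The constant.} A change of variables gives
\[
 e^{dL}\|p_L\|=\int k(w)\,\E\Big(e^{dL-B}\int g(y)g(y+B'-B)e^y\dd y\Big)\dd w.
\]
Under the probability with density $e^{dL-B}$, the variable $B'-B$ is Gaussian with mean $a$ and variance $2a$, where $a=2d\int_0^L(1-k(e^{-s}w))\dd s$. The mean of $e^{(-1/2+\ii\xi)(B'-B)}$ under this probability is $e^{-a(1/4+\xi^2)}$. By Plancherel's theorem, the expectation in the display equals
\[
 \frac1{2\pi}\int|\hat g(\xi)|^2e^{-a(1/4+\xi^2)}\dd\xi .
\]
As $L\to\infty$ we have $a\to2dI(w)$, and the error $Ce^{-L/2}$ vanishes. Letting $\alpha\to\infty$ completes the proof.
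\end{proof}

\end{document}
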